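# Kantorovich Representation of Fuzzy Lax Extensions via Padded Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A behavioural distance on quantitative systems can be specified by a fuzzy lax extension of the functor that describes the system type, or by a set of real-valued modalities through the Kantorovich construction. Wild and Schröder showed that every finitarily separable lax extension is induced by monotone modalities of finite arity, and that it is nonexpansive exactly when these modalities can be taken to be nonexpansive. We prove this theorem in about a page, from the axioms alone. Our modalities pad a finite tuple of predicates to a relation, using the constant $1$, and then lift that relation. A single inequality gives their naturality, monotonicity and nonexpansiveness. Separation follows from monotonicity of the lax extension, up to an error that does not depend on the relation being lifted. The same method shortens the proof that behavioural distance is reached in $\omega$ steps.

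## 1. Introduction

When transition systems carry probabilities, weights or degrees of truth, it is often more useful to ask how far apart two states are than whether they are equivalent. In coalgebra, where the type of a system is a set functor $T$, there are two common ways to specify such a *behavioural distance*. One may give a *fuzzy lax extension* $L$, which turns a real-valued relation between sets $A$ and $B$ into one between $TA$ and $TB$. Alternatively, one may give a set $\Lambda$ of real-valued modalities and measure how well they distinguish elements of $TA$ from elements of $TB$. This yields the *Kantorovich lifting* $K_\Lambda$.

The main theorem of Wild and Schröder [WS22, Theorem 7.4] states that $L=K_\Lambda$ for a suitable $\Lambda$ whenever $L$ is *finitarily separable*, that is, whenever the elements of $TB$ can be approximated by finitely supported ones. This is what allows them to extract characteristic modal logics from nonexpansive lax extensions.

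We give a simpler proof of this theorem. Earlier proofs compute $LR(t,u)$, for a relation $R$ between $A$ and $B$, by means of Moss modalities. A Moss modality of finite arity is built from a finitely supported element, so $u$ has to be exchanged for an approximation. We keep $u$ and truncate the relation instead. For a finite set $Y\subseteq B$, let $R|_Y$ agree with $R$ on $A\times Y$ and equal $1$ elsewhere. This relation amounts to finitely many predicates on $A$, so $L(R|_Y)(-,u)$ is the value of a modality of finite arity. Writing $\Delta_B$ for the diagonal, we obtain

$$LR(t,u)\;\le\;L(R|_Y)(t,u)\;\le\;K_\Lambda R(t,u)+L(\Delta_B|_Y)(u,u).$$

The first step is monotonicity of $L$, and the second is the definition of $K_\Lambda$. Finitary separability is needed only to make the last term small, which takes one line.

The second simplification concerns the side conditions. We show that preservation of nonexpansiveness, which has to be checked in any case, already implies all the other properties required of the modalities, including naturality.

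**Organization.** Section 2 collects the definitions. Section 3 contains the whole proof of the theorem. Section 4, on which that proof does not depend, applies the same method to the approximation of behavioural distance and to the Moss modalities.

**Related Work.** Fuzzy lax extensions are an instance of the quantale-valued lax extensions of monoidal topology [HST14], and the coalgebraic Kantorovich lifting of pseudometrics is due to Baldan et al. [BBKK18]. Two-valued Moss modalities are treated in [KL09, MV15]. The original proof of the theorem [WS22, Section 7] fixes a presentation of the finitary part of $T$ and applies $L$ to a fuzzy elementhood relation. It then verifies the required properties in six lemmas, which rest on a naturality lemma for $L$ and on nonexpansive companions of predicates.

The simplest earlier proof known to us, and the closest to ours, is that of Goncharov, Hofmann, Nora, Schröder and Wild [GHN+21]. It dispenses with presentations and covers arbitrary commutative quantales. We take two ideas from it: a tuple of predicates is a relation, and one obtains a modality by lifting this relation and fixing one argument.

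Their proof has two stages. It first represents $L$ by the class of its infinitary Moss modalities, and then reduces to a set of modalities of bounded arity. It is carried out in the calculus of Kan lifts and extensions of relations, with naturality of $L$ and several characterizations of nonexpansiveness among the preliminaries. Our modalities are their infinitary ones with all but finitely many arguments frozen at $1$. The arity is thus finite from the start, so there is no second stage, and we need none of these preliminaries. If $u$ is supported on $Y$, our modality is a Moss modality and the separation argument is essentially theirs. The saving comes from the treatment of general $u$ and of the side conditions. It does not come from restricting to the unit interval (Remark 3.6).

Testing a relation against its own columns is already part of the proof in [WS22]. Deriving naturality by applying a relational property to graphs of functions is familiar from parametricity [Wad89]. The Kantorovich construction has also been studied for functors on generalized metric spaces [GHN+23] and for relational connectors between different functors [GNR+26].

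## 2. Preliminaries

The notions below are those of [WS22], but we use no result from that paper. We fix a functor $T\colon\mathsf{Set}\to\mathsf{Set}$. Its *finitary part* $T_\omega B$ consists of the elements $Ti(s)$, where $i\colon Y\hookrightarrow B$ is the inclusion of a finite subset and $s\in TY$. We write $x\oplus y=\min(x+y,1)$ and $x\ominus y=\max(x-y,0)$. Suprema and infima are taken in $[0,1]$.

**Fuzzy Relations.** A *fuzzy relation* $R\colon A\nrightarrow B$ is a map $A\times B\to[0,1]$, with $0$ read as "related". Relations are ordered pointwise. Converse and composition are given by

$$R^\circ(b,a)=R(a,b),\qquad (R;S)(a,c)=\inf_{b}\,R(a,b)\oplus S(b,c).$$

We use three kinds of special relations, each equal to $1$ except at the arguments listed:

- the *graph* of $h\colon A\to B$, with $\mathrm{Gr}_h(a,h(a))=0$;
- the *$\epsilon$-diagonal* of $A$, with $\Delta_{\epsilon,A}(a,a)=\epsilon$;
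- the *partial diagonal* of $Y\subseteq B$, with $\Delta_B^Y(y,y)=0$ for $y\in Y$.

Composition is associative, and its identities are the diagonals $\Delta_A=\Delta_{0,A}=\mathrm{Gr}_{\mathrm{id}_A}$. For the inclusion $i\colon Y\hookrightarrow B$ we have $\Delta_B^Y=\mathrm{Gr}_i^\circ;\mathrm{Gr}_i$.

**Definition 2.1 (Lax extensions).** A *lax extension* $L$ of $T$ assigns a relation $LR\colon TA\nrightarrow TB$ to each $R\colon A\nrightarrow B$, subject to

- (L1) $R\le S$ implies $LR\le LS$;
- (L2) $L(R;S)\le LR;LS$;
- (L3) $L\mathrm{Gr}_h(t,Th(t))=0=L(\mathrm{Gr}_h^\circ)(Th(t),t)$ for all $h\colon A\to B$ and $t\in TA$.

It is *nonexpansive* if moreover

- (L4) $L\Delta_{\epsilon,A}(t,t)\le\epsilon$ for all sets $A$, all $t\in TA$ and $0<\epsilon\le1$.

It is *finitarily separable* if for all sets $B$, all $u\in TB$ and $\epsilon>0$, there is $v\in T_\omega B$ such that $L\Delta_B(u,v)\le\epsilon$ and $L\Delta_B(v,u)\le\epsilon$.

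Here (L3) and (L4) are the pointwise forms of $L\mathrm{Gr}_h\le\mathrm{Gr}_{Th}$, $L(\mathrm{Gr}_h^\circ)\le\mathrm{Gr}_{Th}^\circ$ and $L\Delta_{\epsilon,A}\le\Delta_{\epsilon,TA}$. We use (L1) and (L2) together as the *chain inequality*: for all $t_0,\dots,t_m$ of the appropriate types,

$$R\le R_1;\dots;R_m\quad\Longrightarrow\quad LR(t_0,t_m)\le\sum_{j=1}^m LR_j(t_{j-1},t_j).\tag{C}$$

**Predicate Liftings.** Let $\mathcal QX=[0,1]^X$ be the set of *predicates* on $X$. For tuples $f,g\in(\mathcal QX)^n$, we read $f\le g$ and $f\circ h$ componentwise, and put $\lVert f-g\rVert_\infty=\sup_{k,x}|f_k(x)-g_k(x)|$.

**Definition 2.2.** An *$n$-ary predicate lifting*, for $n\in\mathbb N$, is a family of maps $\lambda_X\colon(\mathcal QX)^n\to\mathcal QTX$ that is *natural*: $\lambda_X(g\circ h)=\lambda_Z(g)\circ Th$ for all $h\colon X\to Z$ and $g\in(\mathcal QZ)^n$. It is *monotone* if $f\le g$ implies $\lambda_X(f)\le\lambda_X(g)$. It is *nonexpansive* if $\lVert\lambda_X(f)-\lambda_X(g)\rVert_\infty\le\lVert f-g\rVert_\infty$ for all $f,g$.

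By naturality, $\lambda_X(f)=e\circ T\langle f_1,\dots,f_n\rangle$, where $e=\lambda_{[0,1]^n}(\pi_1,\dots,\pi_n)$ is a map $T([0,1]^n)\to[0,1]$. So there is only a set of predicate liftings.

**Definition 2.3 (Kantorovich lifting).** Let $R\colon A\nrightarrow B$. A pair $(f,g)\in(\mathcal QA)^n\times(\mathcal QB)^n$ is *$R$-nonexpansive* if $f_k(a)-g_k(b)\le R(a,b)$ for all $k,a,b$. For a set $\Lambda$ of monotone predicate liftings, put

$$K_\Lambda R(t,u)=\sup\{\lambda_A(f)(t)\ominus\lambda_B(g)(u)\mid\lambda\in\Lambda,\ (f,g)\text{ $R$-nonexpansive of the arity of }\lambda\}.$$

## 3. The Representation Theorem

We fix a lax extension $L$ of $T$. Each of the two inequalities between $L$ and $K_\Lambda$ has a name. A family of maps $\lambda_X\colon(\mathcal QX)^n\to\mathcal QTX$, not assumed to be natural, *preserves nonexpansiveness* if

$$\lambda_X(f)(t)\le LR(t,t')+\lambda_Z(g)(t')\tag{P}$$

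for all $R\colon X\nrightarrow Z$, all $R$-nonexpansive $(f,g)$, and all $t\in TX$, $t'\in TZ$. Thus $K_\Lambda\le L$ says exactly that every member of $\Lambda$ satisfies (P). The set $\Lambda$ is *separating* if $L\le K_\Lambda$.

**Theorem 3.1 (Wild and Schröder).** *Let $L$ be finitarily separable. Then $L=K_\Lambda$ for some set $\Lambda$ of monotone predicate liftings; that is, $\Lambda$ preserves nonexpansiveness and is separating. Such a set can be chosen to consist of nonexpansive liftings if and only if $L$ is nonexpansive.*

The proof uses the following modalities.

**Definition 3.2 (Padded liftings).** Let $B$ be a set, let $Y\subseteq B$ be finite, and let $u\in TB$. We index $|Y|$-tuples by the elements of $Y$, in some fixed order. A tuple $f=(f_y)_{y\in Y}$ of predicates on a set $X$ is *padded* to the relation $[f]\colon X\nrightarrow B$ given by

$$[f](x,b)=\begin{cases}f_b(x)&\text{if }b\in Y,\\ 1&\text{otherwise.}\end{cases}$$

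The *padded lifting* $\lambda^{Y,u}$, of arity $|Y|$, is defined by

$$\lambda^{Y,u}_X(f)(t)=L[f](t,u).$$

We take $\Lambda$ to consist of all padded liftings. The three lemmas below hold for every lax extension $L$.

**Preservation of nonexpansiveness**

**Lemma 3.3.** *Every padded lifting satisfies* (P).

*Proof.* Let $R\colon X\nrightarrow Z$ and let $(f,g)$ be $R$-nonexpansive. Then $[f](x,b)\le R(x,z)\oplus[g](z,b)$ for all $x,z,b$: for $b\in Y$ this is the assumption, and otherwise both sides are $1$. Hence $[f]\le R;[g]$, and (C) gives

$$L[f](t,u)\le LR(t,t')+L[g](t',u),$$

which is (P). ∎

**Naturality, monotonicity and nonexpansiveness**

**Lemma 3.4.** *Every family $\lambda$ satisfying* (P) *is a monotone predicate lifting. It is nonexpansive if $L$ is.*

*Proof.* Each property is an instance of (P).

- *Naturality.* Let $h\colon X\to Z$. The pair $(g\circ h,g)$ is $\mathrm{Gr}_h$-nonexpansive, and $(g,g\circ h)$ is $\mathrm{Gr}_h^\circ$-nonexpansive. By (L3), $\lambda_X(g\circ h)(t)\le\lambda_Z(g)(Th(t))\le\lambda_X(g\circ h)(t)$.
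- *Monotonicity.* If $f\le g$, then $(f,g)$ is $\Delta_X$-nonexpansive. By (L3), $\lambda_X(f)(t)\le\lambda_X(g)(t)$.
- *Nonexpansiveness.* If $\lVert f-g\rVert_\infty=\epsilon>0$, then $(f,g)$ and $(g,f)$ are $\Delta_{\epsilon,X}$-nonexpansive. By (L4), $|\lambda_X(f)(t)-\lambda_X(g)(t)|\le\epsilon$. ∎

Thus $\Lambda$ is a set of monotone predicate liftings, and $K_\Lambda\le L$.

**Separation**

**Lemma 3.5.** *Let $R\colon A\nrightarrow B$, $t\in TA$ and $u\in TB$, and let $i\colon Y\hookrightarrow B$ be the inclusion of a finite subset. Then*

$$LR(t,u)\le K_\Lambda R(t,u)+L\Delta_B^Y(u,u).\tag{1}$$

*Moreover, for every $v=Ti(s)$ with $s\in TY$,*

$$L\Delta_B^Y(u,u)\le L\Delta_B(u,v)+L\Delta_B(v,u).\tag{2}$$

*Proof.* For $y\in Y$, put $f_y=R(-,y)$ and $g_y=\Delta_B(-,y)$. The pair $(f,g)$ is $R$-nonexpansive, since $R(a,y)-\Delta_B(b,y)$ equals $R(a,b)$ if $b=y$ and is at most $0$ otherwise. By construction, $R\le[f]$ and $[g]=\Delta_B^Y$. So (L1) and the definition of $K_\Lambda$ give

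$$LR(t,u)\le\lambda^{Y,u}_A(f)(t)\le K_\Lambda R(t,u)+\lambda^{Y,u}_B(g)(u),$$

which is (1). For (2), apply (C) to $\Delta_B^Y=\Delta_B;\mathrm{Gr}_i^\circ;\mathrm{Gr}_i;\Delta_B$ and the elements $u,v,s,v,u$. The two middle terms vanish by (L3). ∎

*Proof of Theorem 3.1.* Given $u\in TB$ and $\epsilon>0$, finitary separability provides $Y$ and $v$ for which the right side of (2) is at most $2\epsilon$. Hence $L\le K_\Lambda$ by (1), and so $L=K_\Lambda$. If $L$ is nonexpansive, then so are the members of $\Lambda$, by Lemma 3.4.

Conversely, let $L=K_{\Lambda'}$ for any set $\Lambda'$ of monotone nonexpansive predicate liftings. Let $\lambda\in\Lambda'$ and let $(f,g)$ be $\Delta_{\epsilon,A}$-nonexpansive. The pointwise maximum $g'=\max(f,g)$ satisfies $f\le g'$ and $\lVert g'-g\rVert_\infty\le\epsilon$, so

$$\lambda_A(f)(t)\le\lambda_A(g')(t)\le\lambda_A(g)(t)+\epsilon.$$

Taking the supremum over $\lambda$ and $(f,g)$ gives $L\Delta_{\epsilon,A}(t,t)\le\epsilon$, which is (L4). ∎

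**Remark 3.6 (Quantales).** The proof of $L=K_\Lambda$ carries over to a commutative unital quantale $(V,\otimes,k)$, and to arities below any infinite cardinal $\kappa$. One reverses the order, replaces $0,1,+$ by $k,\bot,\otimes$, and reads $x-y\le z$ as $z\otimes y\le x$. Axiom (L3) then says that the two values in question are at least $k$. In the order of $V$, (1) and (2) combine to

$$K_\Lambda R(t,u)\otimes L\Delta_B(u,v)\otimes L\Delta_B(v,u)\le LR(t,u)$$

for every $v$ supported on fewer than $\kappa$ points. Suppose that for each $u$, the join of $L\Delta_B(u,v)\otimes L\Delta_B(v,u)$ over these $v$ is at least $k$. Since $\otimes$ distributes over joins, it follows that $K_\Lambda R\le LR$, which is separation.

## 4. Partial Diagonals and Moss Liftings

The error term in (1) measures how much of $u$ lies outside $Y$. It turns out to characterize finitary separability.

**Proposition 4.1.** *The lax extension $L$ is finitarily separable iff, for all $B$ and $u\in TB$, the infimum of $L\Delta_B^Y(u,u)$ over the finite sets $Y\subseteq B$ is $0$.*

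*Proof.* "Only if" follows from (2). For "if", we may assume $B\ne\emptyset$, since $T_\omega\emptyset=T\emptyset$. Choose a finite $Y$ with $L\Delta_B^Y(u,u)\le\epsilon$. By (L1), we may enlarge $Y$ to be nonempty. Let $h\colon B\to B$ have image $Y$ and fix $Y$ pointwise, and put $v=Th(u)\in T_\omega B$. We have

$$\Delta_B\le\Delta_B^Y=\Delta_B^Y;\mathrm{Gr}_h=\mathrm{Gr}_h^\circ;\Delta_B^Y,$$

so (C) and (L3) give $L\Delta_B(u,v)\le\epsilon$ and $L\Delta_B(v,u)\le\epsilon$. ∎

**Example 4.2.** Let $T$ be the discrete distribution functor and let $L$ be the Kantorovich lifting for expected value. A pair $(f,g)$ of predicates is $\Delta_B^Y$-nonexpansive iff $f\le g$ on $Y$. Hence $L\Delta_B^Y(u,u)=u(B\setminus Y)$, and the condition in Proposition 4.1 is the usual tightness of discrete distributions.

**Approximation of behavioural distance.** For coalgebras $\alpha\colon A\to TA$ and $\beta\colon B\to TB$, behavioural distance is the least fixpoint of $R\mapsto LR\circ(\alpha\times\beta)$. The second claim below is [WS22, Theorem 4.12], which is proved there by unravelling the coalgebras and approximating them level by level.

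**Proposition 4.3.** *Let $L$ be nonexpansive and finitarily separable. If $R_0\le R_1\le\dots$ are relations $A\nrightarrow B$ with supremum $R$, then $LR=\sup_m LR_m$. Consequently, behavioural distance is the supremum of the finite iterates of the above map, starting from $0$.*

*Proof.* By (L1), $LR\ge\sup_m LR_m$. Let $t\in TA$, $u\in TB$ and $0<\epsilon\le1$. By (2), there are finite sets $X\subseteq A$ and $Y\subseteq B$ with $L\Delta_A^X(t,t)\le\epsilon$ and $L\Delta_B^Y(u,u)\le\epsilon$. Choose $m$ such that $R\le R_m+\epsilon$ on the finite set $X\times Y$. Then

$$R\le\Delta_A^X;\Delta_{\epsilon,A};R_m;\Delta_B^Y,$$

since the right side is $\epsilon\oplus R_m$ on $X\times Y$ and $1$ elsewhere. By (C) and (L4), $LR(t,u)\le LR_m(t,u)+3\epsilon$. This proves the first claim, and the second follows by Kleene's fixpoint theorem. ∎

**Moss liftings.** Theorem 3.1 does not prescribe $\Lambda$, but the logical applications in [WS22] use a particular choice, which we now recover. Let $\Sigma$ be a set of natural transformations $\sigma\colon(-)^n\Rightarrow T_\omega$, of various finite arities, such that every element of every $T_\omega B$ has the form $\sigma_B(b_1,\dots,b_n)$. Define $E_X\colon X\nrightarrow\mathcal QX$ by $E_X(x,p)=p(x)$. The *Moss lifting* of $\sigma$ is

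$$\mu^\sigma_X(f)(t)=LE_X(t,\sigma_{\mathcal QX}(f)).$$

**Proposition 4.4.** *If $L$ is finitarily separable, then the set $M$ of Moss liftings can serve as $\Lambda$ in both parts of Theorem 3.1.*

*Proof.* Let $\sigma$ be $n$-ary, put $N=\{1,\dots,n\}$, and let $s=\sigma_N(1,\dots,n)\in TN$. Viewing tuples as maps on $N$, naturality of $\sigma$ gives $\sigma_Z(z)=Tz(s)$ for all $z\in Z^n$. For $f\in(\mathcal QX)^n$, define $\hat f\colon X\nrightarrow N$ by $\hat f(x,k)=f_k(x)$. Then $\hat f=E_X;\mathrm{Gr}_f^\circ$ and $E_X\le\hat f;\mathrm{Gr}_f$. By (C) and (L3), we obtain the description of Moss liftings used in [GHN+21]:

$$\mu^\sigma_X(f)(t)=L\hat f(t,s).$$

So $\mu^\sigma$ is the padded lifting $\lambda^{N,s}$ for the base set $N$. Lemmas 3.3 and 3.4 therefore apply to it, and only separation remains to be shown.

Let $R\colon A\nrightarrow B$, $t\in TA$, $u\in TB$ and $v\in T_\omega B$. Choose $\sigma$ and $z\in B^n$ with $v=\sigma_B(z)=Tz(s)$. As in Lemma 3.5, the predicates $f_k=R(-,z_k)$ and $g_k=\Delta_B(-,z_k)$ form an $R$-nonexpansive pair. Moreover, $R\le\hat f;\mathrm{Gr}_z;\Delta_B$ and $\hat g=\Delta_B;\mathrm{Gr}_z^\circ$. By (C) and (L3),

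$$LR(t,u)\le\mu^\sigma_A(f)(t)+L\Delta_B(v,u)\qquad\text{and}\qquad\mu^\sigma_B(g)(u)\le L\Delta_B(u,v).$$

Thus $LR(t,u)\le K_MR(t,u)+L\Delta_B(u,v)+L\Delta_B(v,u)$. By finitary separability, the last two terms can be made arbitrarily small. ∎

## 5. Conclusions

We have derived the representation theorem of Wild and Schröder, including its nonexpansiveness clause, from the axioms of lax extensions alone. Padding gives modalities of finite arity without first approximating the elements of the functor, and preservation of nonexpansiveness accounts for all their other properties. For an arbitrary lax extension, these modalities determine $LR(t,u)$ up to the error $L\Delta_B^Y(u,u)$, and finitary separability says precisely that this error can be made arbitrarily small.
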